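\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Hamilton cycles in tournaments of linear connectivity]{Regular subdigraphs and edge-disjoint Hamilton cycles in tournaments of linear connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

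\begin{abstract}
Strong connectivity of order $k^2$ is needed to force $k$ edge-disjoint Hamilton cycles in a tournament. K\"uhn, Lapinskas, Osthus and Patel suggested that the real obstacle is the existence of a spanning $k$-regular subdigraph. We prove this asymptotically: for $0<\gamma\le1$ and large $k$, every strongly $(4k/\gamma)$-connected tournament with a spanning regular subdigraph of degree at least $(1+\gamma)k$ has $k$ edge-disjoint Hamilton cycles. More generally, a strongly $\kappa$-connected tournament with a spanning $d$-regular subdigraph has at least $(1-o(1))d\kappa/(d+\kappa)$ edge-disjoint Hamilton cycles, whatever its order. An example shows that this bound cannot be replaced by $(1-o(1))\min\{d,\kappa\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\ham(T)$ be the largest number of edge-disjoint Hamilton cycles in a tournament $T$. Camion~\cite{Camion} showed that $\ham(T)\ge1$ precisely when $T$ is strongly connected. Thomassen~\cite{Thomassen} conjectured in 1982 that sufficiently high strong connectivity forces $\ham(T)\ge k$. This was proved by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP} with connectivity $O(k^2\log^2k)$, and Pokrovskiy~\cite{Pok} lowered the bound to $O(k^2)$. A construction in~\cite{KLOP} shows that quadratic connectivity is necessary.

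That construction fails for a reason which has little to do with Hamiltonicity. Let $\reg(T)$ be the largest degree of a spanning regular subdigraph of $T$. Clearly $\ham(T)\le\reg(T)$, and the tournaments in the construction have $\reg(T)<k$. The authors of~\cite{KLOP} suggested that this is the true obstacle, and they asked for conditions under which $\ham(T)$ is governed by $\reg(T)$. We show that, asymptotically, the quadratic connectivity is needed only to supply the regular subdigraph. Once that is present, linear connectivity is enough.

\begin{thm}\label{thm:main}
For every $0<\gamma\le1$ there is a $k_0$ such that the following holds for all $k\ge k_0$. Every strongly $(4k/\gamma)$-connected tournament $T$ with $\reg(T)\ge(1+\gamma)k$ contains $k$ edge-disjoint Hamilton cycles.
\end{thm}

The condition on $\reg(T)$ is asymptotically best possible, and the condition on the connectivity is best possible up to the constant factor (see Proposition~\ref{prop:example}). No relation between $k$ and the order of $T$ is assumed.

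\subsection{A bound for all tournaments}
We obtain Theorem~\ref{thm:main} from a more precise statement, in which only separations with two large sides matter.

\begin{thm}\label{thm:general}
There is a $\mu_0$ with the following property. Let $T$ be a tournament with a spanning $d$-regular subdigraph, and let $\nu>0$ be such that
\begin{equation}\label{eq:nu}
|X|+e(A,B)\ge\nu
\end{equation}
for every partition $A,B,X$ of $V(T)$ with $|A|,|B|\ge d/2$ and $|X|\le d/4$. If $\mu:=d\nu/(d+\nu)\ge\mu_0$, then
\[
\ham(T)\ge\mu-12\mu^{1-1/2000}.
\]
\end{thm}

By Menger's theorem, \eqref{eq:nu} holds when $\nu$ is the strong connectivity $\kappa(T)$. In the setting of Theorem~\ref{thm:main} this gives $1/\mu\le(1-\gamma/4)/k$, so Theorem~\ref{thm:main} follows. We also get the following.

\begin{cor}\label{cor:all}
As $\min\{\reg(T),\kappa(T)\}\to\infty$, we have
\[
(1-o(1))\,\frac{\reg(T)\,\kappa(T)}{\reg(T)+\kappa(T)}\le\ham(T)\le\reg(T).
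\]
In particular, $\ham(T)=(1-o(1))\reg(T)$ if in addition $\kappa(T)/\reg(T)\to\infty$.
\end{cor}

Since $\reg(T)$ can be computed by network flows, the corollary determines $\ham(T)$ asymptotically, and in polynomial time, for all tournaments of the latter kind. One might hope that $\min\{\reg(T),\kappa(T)\}$ is always an approximate lower bound. This is false.

\begin{prop}\label{prop:example}
For every even $k\ge2$ there is a strongly $k$-connected tournament $T$ with $\reg(T)\ge k$ and $\ham(T)\le9k/10+3$.
\end{prop}

\subsection{Related results}
Earlier comparisons between $\ham(T)$ and $\reg(T)$ concern the case where $\reg(T)$ is linear in the order of $T$. Kelly conjectured that regular tournaments have Hamilton decompositions. K\"uhn, Osthus and Treglown~\cite{KOT} proved this approximately, and K\"uhn and Osthus~\cite{Kelly} proved it for all large tournaments. The latter authors also showed that $\ham(T)=\reg(T)$ for almost all tournaments~\cite{KellyII}. Ferber, Krivelevich and Sudakov~\cite{FKS} proved an approximate result of the same kind for undirected Dirac graphs.

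Theorem~\ref{thm:general} contains the approximate result for regular tournaments as well as Thomassen's conjecture. If $T$ is itself $d$-regular, then $e(A,B)\ge e(B,A)-|A||X|$ and so $2e(A,B)\ge|A|(|B|-|X|)$. We can therefore take $\nu=d^2/16$, which gives $\mu\ge d-16$. On the other hand, strong connectivity $\binom{d+1}2$ forces $\reg(T)\ge d$ (Proposition~\ref{prop:factor}), so the quadratic bound of~\cite{Pok} follows too.

Our proof uses neither linkedness nor dominating sets, but it borrows several ideas. Median orders became a tool for embedding problems through the work of Havet and Thomass\'e~\cite{HT}. Short paths across a median order were used by Benford and Montgomery~\cite{BM} and by Gir\~ao, Kor\'andi and Scott~\cite{GKS}, and Lemma~\ref{lem:paths} is a counting version of their connecting lemmas. The use of random cyclic labels to destroy short cycles comes from Alon's work on linear arboricity (see~\cite{Alon,AS}). Splitting the cycles into groups, each with its own small set of connecting vertices, is a device used by Ferber, Long and Sudakov~\cite{FLS}. Our last step inserts vertices in a way that resembles the covering edges of~\cite{KLOP}.

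\subsection{Organization of the paper}
Section~\ref{sec:notation} contains notation and standard tools, and Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:median} deals with cuts in median orders. In Section~\ref{sec:example} we prove Proposition~\ref{prop:example}. The proof of Theorem~\ref{thm:general} occupies Sections~\ref{sec:necks}--\ref{sec:cycles}. Section~\ref{sec:remarks} lists what remains open.

\section{Notation and tools}\label{sec:notation}

We write $uv$ for an edge directed from $u$ to $v$, and $e(A,B)$ for the number of edges from $A$ to $B$. Paths and cycles are directed. A digraph is \emph{$d$-regular} if all its in- and out-degrees equal $d$. It is \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected when fewer than $k$ vertices are deleted. Intervals are sets of integers, $[n]:=\{1,\dots,n\}$, and $a=b\pm c$ means $|a-b|\le c$.

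Every vertex $v$ has an \emph{out-port} $v^+$ and an \emph{in-port} $v^-$, and the edge $uv$ joins the ports $u^+$ and $v^-$. A \emph{cut} is a set $\cL$ of ports. To a cut we associate the sets
\begin{gather*}
S:=\{v:v^+\notin\cL\},\qquad R:=\{v:v^-\in\cL\},\\
A:=S\setminus R,\quad B:=R\setminus S,\quad I:=S\cap R,\quad X:=V\setminus(S\cup R),
\end{gather*}
where $V$ is the vertex set. An edge $uv$ is \emph{down} for $\cL$ if $u\in S$ and $v\in R$, and \emph{up} if $u\notin S$ and $v\notin R$. In either case it \emph{crosses} $\cL$. The numbers of down and up edges in a digraph $H$ are $\dn_H(\cL)$ and $\up_H(\cL)$. For a function $b$ on the ports, let
\[
b\br\cL:=\sum_{v^-\in\cL}b(v^-)-\sum_{v^+\in\cL}b(v^+),\qquad m(\cL):=1\br\cL=|I|-|X|.
\]
If $y$ is a weighting of the edges, then $y(Z)$ is the total weight of an edge set $Z$, and $y(\pi)$ is the total weight at a port $\pi$. Thus
\begin{equation}\label{eq:flux}
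y\br\cL=y(\text{down edges})-y(\text{up edges}).
\end{equation}
We write $1_H$ for the indicator weighting of $H$. A \emph{$b$-factor} is a spanning subdigraph with exactly $b(\pi)$ edges at every port $\pi$.

\begin{lem}[Gale~\cite{Gale}]\label{lem:gale}
Let $b$ be a non-negative integer function on the ports of a digraph $H$ with $\sum_vb(v^+)=\sum_vb(v^-)$. Then $H$ has a $b$-factor if and only if $\dn_H(\cL)\ge b\br\cL$ for every cut $\cL$.
\end{lem}

The next lemma is also well known (see e.g.~\cite{BT}). Circulations may take negative values.

\begin{lem}\label{lem:circ}
Let $f$ be a real circulation in a finite network and let $q\in\mathbb N$. Then there are integer circulations $f_1,\dots,f_q$ such that, on every arc $a$, each $f_i(a)$ equals $\lfloor f(a)\rfloor$ or $\lceil f(a)\rceil$, and $\sum_if_i(a)$ equals $\lfloor qf(a)\rfloor$ or $\lceil qf(a)\rceil$.
\end{lem}
\begin{proof}
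By the integrality theorem for flows, any circulation can be turned into an integer circulation by rounding each value up or down. Let $f'$ be a rounding of $qf$, and let $f_q$ be a rounding of $f'/q$. Then $f'-f_q$ lies between $(q-1)\lfloor f\rfloor$ and $(q-1)\lceil f\rceil$, and we continue with $(f'-f_q)/(q-1)$.
\end{proof}

We use the following standard probabilistic facts (see~\cite{AS,McD}).
\begin{itemize}
\item (Azuma--Hoeffding.) A sum of martingale differences, the $i$th of which has absolute value at most $c_i$, exceeds $s(\sum c_i^2)^{1/2}$ in absolute value with probability at most $2e^{-s^2/2}$. The same bound holds for the deviation from the mean of a function of independent variables, if the $i$th variable affects it by at most $c_i$.
\item (Chernoff.) A sum $Y$ of independent variables in $[0,1]$ satisfies $\mathbb P(|Y-\mathbb EY|\ge t)\le2e^{-t^2/(2\mathbb EY+t)}$.
\item (Local lemma.) If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $1/(ep)-1$ of the others, then with positive probability none occurs.
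\end{itemize}

\begin{lem}\label{lem:mart}
Let $Z$ be a set of edges of a tournament whose vertices and edges carry independent random labels. One can choose an end $v_e$ of each $e\in Z$ such that the following holds. If each $X_e\in[0,1]$ is determined by the labels of $e$ and of its ends, then with probability at least $1-2e^{-s^2/3}$,
\[
\sum_{e\in Z}X_e=\sum_{e\in Z}\mathbb E(X_e\mid\text{\rm label of }v_e)\pm s|Z|^{3/4}.
\]
\end{lem}
\begin{proof}
Every subgraph of $Z$ has a vertex of degree at most $\sqrt{2|Z|}$. So we can order the vertices in such a way that each $v$ has $c_v\le\sqrt{2|Z|}$ earlier neighbours in $Z$. Let $v_e$ be the earlier end of $e$. Reveal the vertex labels in this order, each together with the labels of the edges to earlier vertices. The difference of the two sums is a sum of martingale differences bounded by the $c_v$, and $\sum c_v^2\le\sqrt2|Z|^{3/2}$.
\end{proof}

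\section{Sketch of the proof of Theorem~\ref{thm:general}}\label{sec:sketch}

Fix a median order of $T$. In this order it is easy to travel forwards, but backward edges may be scarce. A spanning regular subdigraph splits into cycle factors, and we would like to merge the cycles of each factor using forward paths. Every forward path has to be paid for by backward edges. So we first use~\eqref{eq:nu} to find an almost regular digraph $F$ which supports slightly more than one extra trip per factor from the end of the order to the start. This is where the quantity $d\nu/(d+\nu)$ arises.

At most places in the order there is then room for many more forward paths. The remaining places are called \emph{necks}. Near a neck we may be able to afford only a bounded number of extra paths per factor, so errors of size $o(k)$ are not acceptable there. What helps is that two cuts of small weight at the same neck differ in very few ports. It is therefore enough to control one canonical cut at each neck. In Section~\ref{sec:necks} we use this to replace $F$ by a digraph $G$ whose degrees leave room for everything that follows.

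In Section~\ref{sec:split} we split $G$ at random into groups. Group $j$ avoids a small set $U_j$ of connecting vertices. Its short forward edges advance a cyclic label and its short backward edges preserve it, so deleting the few edges at which the label wraps around makes the group acyclic. The random errors are pushed away from the necks by rescaling edge weights. As the order of $T$ is unbounded we rely on the local lemma. Long edges, which may pass over arbitrarily many necks, are distributed deterministically.

In Section~\ref{sec:cycles} we use a circulation to divide each group into path systems whose ends are well distributed. The paths are joined into a single cycle through $U_j$, and the unused vertices of $U_j$ are inserted into this cycle.

\section{Cuts in median orders}\label{sec:median}

A \emph{median order} of a tournament $T$ is an ordering of its vertices which maximizes the number of forward edges. We identify $V(T)$ with $[n]$ according to such an order. The \emph{length} of an edge $uv$ is $|u-v|$. Reordering an interval cannot increase the number of forward edges. In particular:
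\begin{equation}\label{eq:half}
\parbox{0.85\textwidth}{the first vertex of an interval sends edges to at least half of the other vertices, and the last vertex receives edges from at least half of the others.}
\end{equation}
Let $\cP_p$ be the cut formed by all ports of the vertices in $[p]$, where $0\le p\le n$. Only backward edges are down for $\cP_p$. Put $c_0:=10^{-5}$.

\begin{lem}\label{lem:paths}
If $v-u$ is sufficiently large, then $T$ contains at least $c_0(v-u)^2$ paths $uabv$ with $a,b\in(u,v)$.
\end{lem}
\begin{proof}
Let $J:=(u,v)$ and $h:=|J|$. Let $Y^+$ be the set of out-neighbours of $u$ in $J$, and $Y^-$ the set of in-neighbours of $v$ in $J$. We must count edges from $Y^+$ to $Y^-$. If $|Y^+\cap Y^-|\ge h/100$, then the edges inside $Y^+\cap Y^-$ suffice.

Otherwise, by~\eqref{eq:half}, the set $Y:=J\setminus(Y^+\triangle Y^-)$ has size at most $h/50$. Moreover, $Y^+\setminus Y^-$ has at least $0.23h$ vertices in the first half of $J$, and $Y^-\setminus Y^+$ has at least $0.23h$ vertices in the second half. Rearrange $J$ as $Y^-\setminus Y^+$, $Y$, $Y^+\setminus Y^-$, keeping the order within each set. We gain at least $(0.23h)^2-2e(Y^+,Y^-)-h^2/50$ forward edges. Hence $e(Y^+,Y^-)\ge h^2/100$.
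\end{proof}

For the rest of this section let $r$ be a large integer and $\ell:=10^8r$. A cut is \emph{narrow} if $v-u\le\ell$ for all $u\in S$ and $v\in R$. The next lemma lets us do without long forward edges.

\begin{lem}\label{lem:narrow}
Let $H\subseteq T$ be spanning, and suppose that at each port $H$ omits at most $r$ edges of length at most $\ell$. Let $b$ be an integer function on the ports such that $r/2\le b\le r$ and $b\br{\cP_n}=0$, and such that $|b(v^+)-b(v^-)|\le10^{-8}r$ and $|b\br{\cP_p}|\le r^2$ for all $v$ and $p$. If $\dn_H(\cL)\ge b\br\cL$ for all narrow cuts, then $H$ has a $b$-factor.
\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:gale} there is a cut with $\dn_H(\cL)<b\br\cL$. Choose one with $|S|+|R|$ minimal. Then each port meets fewer than $r$ down edges of $H$, as otherwise we could remove its vertex from $S$ or $R$. So each port meets fewer than $2r$ down edges of $T$ of length at most $\ell$.

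Call an interval \emph{rich} if it has at most $\ell+1$ vertices and at least $c_0\ell/8$ of them lie in $X$. We claim that $[u,v]$ contains a rich interval whenever $u\in S$, $v\in R$ and $v-u>\ell$. Suppose it does not. Among the at least $\ell/4$ out-neighbours of $u$ in $(u,u+\ell/2]$ there is one outside $R\cup X$, and it lies in $S$. Replacing $u$ by this vertex repeatedly, we may assume that $\ell/2<h:=v-u\le\ell$. Of the paths $uabv$ given by Lemma~\ref{lem:paths}, at most $c_0\ell h/4\le c_0h^2/2$ meet $X$, and at most $6rh<c_0h^2/2$ contain a down edge. On any other such path we have $a\in S$ and then $b\in S$, so $bv$ is down after all. This proves the claim.

Take a maximal family of disjoint rich intervals, and let $t$ be its size. As $\cL$ is not narrow, $t\ge1$. By the claim, each of the at most $t+1$ remaining intervals consists of a part disjoint from $S$, a part with at most $\ell+1$ vertices, and a part disjoint from $R$. The first part contributes at most $2r^2$ to $b\br\cL$, and the last part contributes at most $0$.

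Now let $J$ be an interval with at most $\ell+1$ vertices. All edges inside $I\cap J$ are down, so $|I\cap J|\le4r$. Hence $J$ contributes at most $7r^2-r|X\cap J|/2$. Altogether
\[
b\br\cL\le2r^2(t+1)+7r^2(2t+1)-tc_0\ell r/16<0,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:stable}
Let $\cL$ be a narrow cut for which $T$ has at most $w$ down edges of length at most $\ell$. Then $|I|\le\sqrt{2w}+1$, and there is a $p$ with
\[
|\cL\triangle\cP_p|\le9|I\cup X|+4\sqrt{2w}.
\]
\end{lem}
\begin{proof}
All edges inside $I$, and all forward edges from $A$ to $B$, are down and have length at most $\ell$. This gives the bound on $|I|$.

Choose $p$ so that $A':=A\cap[p]$ and $B':=B\setminus[p]$ have the same size $t$. Rearrange the vertices as $[p]\setminus A'$, $B'$, $A'$, followed by the rest, keeping the order within each set. The pairs which change their order are at most $2t|I\cup X|$ pairs meeting $I\cup X$, and at least $t^2$ pairs in which a vertex of $A$ used to precede a vertex of $B$. So $t^2-2w-2t|I\cup X|\le0$, whence $t\le2|I\cup X|+\sqrt{2w}$. Finally, $|\cL\triangle\cP_p|=4t+|I\cup X|$.
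\end{proof}

\section{Connectivity, regular subdigraphs and an example}\label{sec:example}

This section is not needed for Theorem~\ref{thm:general}. We first justify a remark from the introduction.

\begin{prop}\label{prop:factor}
If $\kappa(T)\ge\binom{d+1}2$, then $\reg(T)\ge d$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:gale} it suffices to show that $e(S,R)\ge d(|I|-|X|)$ for every cut with $I\ne\emptyset$. If $B\ne\emptyset$, apply Menger's theorem to a vertex of $I$ and a vertex of $B$. This gives at least $\binom{d+1}2-|X|$ edges from $S$ to $B$, so
\[
e(S,R)\ge\binom{d+1}2-|X|+\binom{|I|}2\ge d|I|-|X|.
\]
The case $A\ne\emptyset$ is symmetric. If $A=B=\emptyset$, then $|I|+|X|\ge2d+1$, and $\binom{|I|}2\ge d(2|I|-2d-1)\ge d(|I|-|X|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $k=2t$. Take six copies $V_1,\dots,V_6$ of the tournament on $\mathbb Z_{200k+1}$ in which $i$ sends edges to $i+1,\dots,i+100k$. It is strongly $k$-connected, and the edges of difference at most $k$ form a spanning $k$-regular subdigraph. Take three further sets $I_1,I_2,I_3$, each spanning a single edge, and let $y'y$ be the edge of $I_2$. Direct all edges between different sets according to the order
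\[
V_1,\ V_2,\ I_1,\ V_3,\ I_2,\ V_4,\ I_3,\ V_5,\ V_6,
\]
except for the following sets of backward edges:
\[
\begin{array}{lll}
E_1\colon 2t\text{ from }V_3\text{ to }V_1,&E_2\colon 2t\text{ from }V_6\text{ to }V_4,&E_3\colon t\text{ from }V_5\text{ to }V_2,\\
E_4\colon t\text{ from }V_4\text{ to }V_3,&E_5\colon t\text{ from }y'\text{ to }V_2,&E_6\colon t\text{ from }V_5\text{ to }y.
\end{array}
\]
Let $E$ consist of $E_1,\dots,E_6$ and the following forward edges:
\begin{itemize}
\item $2t$ from $V_1$ to $V_2$, and $2t$ from $V_5$ to $V_6$;
\item for each vertex of $I_1$, $2t$ from $V_2$ to it and $2t$ from it to $V_3$;
\item for each vertex of $I_3$, $2t$ from $V_4$ to it and $2t$ from it to $V_5$;
\item $2t$ from $V_3$ to $y'$, $t$ from $y'$ to $V_4$, $t$ from $V_3$ to $y$, and $2t$ from $y$ to $V_4$.
\end{itemize}
Each vertex of $I_1\cup I_2\cup I_3$ has in- and out-degree $k$ in $E$, and equally many edges of $E$ enter and leave each $V_i$. We choose their ends in $V_i$ to be distinct, in such a way that the edges leaving $V_i$ start at the tails, and the edges entering $V_i$ end at the heads, of a matching in the $k$-regular subdigraph of $V_i$. Replacing these matchings by $E$ shows that $\reg(T)\ge k$.

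If we delete fewer than $k$ vertices, then each $V_i$ stays strongly connected, and an edge survives in each of the matchings $E_1$, $E_2$ and $E_3\cup E_4$. So $T$ is strongly $k$-connected.

Consider a Hamilton cycle which avoids the three edges inside the $I_j$ and uses $a_i$ edges of $E_i$. It enters $V_1$, it leaves $V_6$, and it leaves the set consisting of $y$ and all vertices after $I_2$. Hence
\[
a_1\ge1,\qquad a_2\ge1,\qquad a_3+a_4\ge1.
\]
Now apply~\eqref{eq:flux} to the cuts in which $I=I_j$ and $B$, $A$ consist of the vertices before and after $I_j$. This gives
\[
a_1+a_3+a_5\ge2,\qquad a_3+a_4+a_5+a_6\ge2,\qquad a_2+a_3+a_6\ge2.
\]
The sum of the six inequalities is $2(a_1+a_2+2a_3+a_4+a_5+a_6)\ge9$, so the expression in brackets is at least $5$. Its total over any set of edge-disjoint cycles is at most $9t$. Thus $\ham(T)\le9t/5+3$.
\end{proof}

\section{Necks and a modified factor}\label{sec:necks}

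From now on $T$, $d$, $\nu$ and $\mu$ are as in Theorem~\ref{thm:general}, and $V(T)=[n]$ is a median order. Note that $n\ge2d+1$ and $\mu\le\min\{d,\nu\}$. Put $s:=\lfloor\mu^{1/2000}\rfloor$ and
\begin{gather*}
\eps:=s^{-1},\quad\delta:=s^{-10},\quad\eta:=s^{-40},\quad\xi:=s^{-48},\quad g:=s^{52},\quad M:=s^{56},\\
r:=\lfloor(1-5\eps)\mu\rfloor,\qquad\ell:=10^8r,\qquad k:=M\lfloor(1-\eps)r/M\rfloor,\\
\beta:=k/s^4,\qquad\Lambda:=s\xi\beta k=k^2/s^{51},\qquad L:=10^7\beta,\qquad z:=10^8.
\end{gather*}
All implied constants are absolute, and $o(\cdot)$ refers to $s\to\infty$. We will often use that $Ms\le k^{0.03}$.

\subsection{Leaving room for one more path}
Let $n_0:=\lceil(1+\eps)r/5\rceil\le r/4$. Call the out-ports of the first $n_0$ vertices and the in-ports of the last $n_0$ vertices \emph{special}. Let $b_0$ equal $r-5$ on the special ports and $r$ on all others. Define $\vartheta$ by
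\[
b_0\br\cL=r\,m(\cL)+\vartheta(\cL).
\]
Then $|\vartheta(\cL)|\le5n_0\le(1+2\eps)r$ and $\vartheta(\cL)\le5\min\{n-|S|,n-|R|\}$.

\begin{lem}\label{lem:F}
$T$ has a $b_0$-factor $F$ with no forward edges of length greater than $\ell$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:narrow} it suffices to show that $e:=e(S,R)\ge rm+\vartheta$ for every narrow cut. We may assume that $m\ge-1$ and that $S,R\ne\emptyset$, as otherwise $b_0\br\cL\le0$. The $d$-regular subdigraph shows that $e\ge dm$.

Suppose that $|I|\ge\eps r$. If $m\ge s$, then $e\ge dm\ge(1+5\eps)rm\ge rm+2r$. If $m<s$, then $e\ge\binom{|I|}2\ge r(s+2)$. So we may assume that $|I|<\eps r$, and hence $|I\cup X|\le3\eps r$.

If $|A|,|B|\ge d/2$, then~\eqref{eq:nu} gives $e\ge(1-3\eps)\nu$, and so
\[
e=\frac\mu d\,e+\frac\mu\nu\,e\ge\mu\max\{m,0\}+(1-3\eps)\mu\ge rm+(1+2\eps)r.
\]
If $|B|<d/2$, then every vertex of $R$ has at least $d-|B\cup X|\ge d/3$ in-neighbours in $S$. So $e\ge d|R|/3$, and
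\[
e\ge\frac rd\,e+5\eps e\ge rm+5(|R|+1)\ge rm+5(n-|S|).
\]
The case $|A|<d/2$ is symmetric.
\end{proof}

\subsection{Necks}
Let $D$ consist of $F$ and all edges of $T$ of length at most $\ell$. Each port meets $O(k)$ edges of $D$. Define the \emph{weight} of a cut by
\[
w(\cL):=\dn_D(\cL)+\up_F(\cL).
\]
By~\eqref{eq:flux} we have
\begin{equation}\label{eq:Fflux}
\dn_F(\cL)-\up_F(\cL)=r\,m(\cL)+\vartheta(\cL),\quad\text{and so}\quad|m(\cL)|\le w(\cL)/r+2.
\end{equation}
By Lemma~\ref{lem:stable}, we can therefore fix for every narrow cut a \emph{position} $p(\cL)$ such that
\begin{equation}\label{eq:N}
N(\cL):=|\cL\triangle\cP_{p(\cL)}|=O\big(\sqrt{w(\cL)}+w(\cL)/k+1\big).
\end{equation}
We give $\cP_0$ and $\cP_n$ the positions $0$ and $n$.

If $\Pi$ is a set of at most $r$ ports, then at least $(r-5)|\Pi|-|\Pi|^2/2\ge r|\Pi|/3$ edges of $F$ have exactly one port in $\Pi$. When $\Pi=\cL\triangle\cL'$, each of these edges crosses $\cL$ or $\cL'$. Hence
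\begin{equation}\label{eq:close}
|\cL\triangle\cL'|\le r\quad\text{implies}\quad|\cL\triangle\cL'|\le3\big(w(\cL)+w(\cL')\big)/r.
\end{equation}

Call a narrow cut \emph{light} if its weight is at most $\delta r^2$. By~\eqref{eq:N} and~\eqref{eq:close}, if the positions of two light cuts differ by at most $r/3$, then they differ by $O(\sqrt\delta r)$. So this is an equivalence relation on the light cuts. From each class pick a cut of minimum weight, picking $\cP_0$ and $\cP_n$ (which have weight $0$) in their classes. The positions of these cuts are the \emph{necks}. We denote the cut picked at the neck $p$ by $\cM_p$ and its weight by $w_p$. Distinct necks are more than $r/3$ apart. A neck other than $0$ and $n$ is \emph{inner}.

The intervals $(p,p']$ between consecutive necks are the \emph{segments}. Divide each segment into intervals of size between $\beta$ and $1.01\beta$, called \emph{blocks}. A \emph{boundary} is $0$ or the last vertex of a block. The \emph{zone} of a neck consists of the $z$ blocks on either side of it (on one side, for $0$ and $n$). For a boundary $p$, put
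\[
W_p:=w_p+k\ \text{ if $p$ is a neck},\qquad W_p:=k^2\ \text{ otherwise}.
\]

The \emph{centre} of a port $\pi$ is a median of the other ends of the edges of $F$ at $\pi$. If $\pi$ is a port of $v$ whose centre lies outside the segment of $v$, then we call $v$ \emph{exceptional} and let $\hgt(\pi)$ be this centre. Otherwise we let $\hgt(\pi):=v$. Put
\[
\cC_p:=\{\pi:\hgt(\pi)\le p\}.
\]
Thus $\cC_p$ and $\cP_p$ differ only in ports of exceptional vertices.

\begin{lem}\label{lem:canon}
Every boundary $p$ satisfies $w(\cC_p)=O(W_p)$ and $|\cC_p\triangle\cP_p|=O(\sqrt{W_p})$. If $p$ is a neck, then $|\cC_p\triangle\cM_p|=O(w_p/k)$. Each segment contains $O(\sqrt\delta k)=o(\beta)$ exceptional vertices.
\end{lem}
\begin{proof}
Moving one port changes the weight of a cut by $O(k)$. At most $r\ell$ edges of $F$ are up for $\cP_p$, so by~\eqref{eq:Fflux} only $O(k^2)$ edges of $F$ cross $\cP_p$. Every port in $\cC_p\triangle\cP_p$ meets at least $r/3$ of them. Hence $|\cC_p\triangle\cP_p|=O(k)$ and $w(\cC_p)=O(k^2)$.

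Now let $p$ be a neck. Then a port lies in $\cC_p$ if and only if its centre is at most $p$. As $N(\cM_p)=o(r)$, every port in $\cC_p\triangle\cM_p$ meets at least $r/3$ edges of $F$ which cross $\cM_p$. So $|\cC_p\triangle\cM_p|\le6w_p/r$, and the other two bounds follow from this and~\eqref{eq:N}. Finally, an exceptional vertex has a port in $\cC_p\triangle\cP_p$ for one of the two necks $p$ which bound its segment.
\end{proof}

We will need to avoid vertices which carry a large share of some $w(\cC_p)$. For a port $\pi$ of a non-exceptional vertex and a boundary $p$, let $f(\pi,p)$ be the number of edges at $\pi$ which are counted by $w(\cC_p)$. For a block $Y$, let $f(Y,p)$ be the sum of $f(\pi,p)$ over all such ports in $Y$. Note that $f(\pi,p)$ does not increase as $p$ moves away from the block of $\pi$ in either direction.

Fix a block $Y$, a side of $Y$, a type of port (in or out) and an integer $i\ge0$. Consider the non-exceptional vertices of $Y$ whose port of this type satisfies $f(\pi,p)\ge2^i$ for some boundary $p$ on this side. Call \emph{heavy} the $\lceil\sqrt k\rceil$ of them for which this inequality persists furthest from $Y$, or all of them if there are fewer. Doing this for all choices produces $O(\sqrt k\log k)$ heavy vertices in each block. A vertex is \emph{ordinary} if it is neither exceptional nor heavy. So all but $o(\beta)$ vertices of a block are ordinary. By considering the $i$ with $2^i\le f(\pi,p)<2^{i+1}$, we see that
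\begin{equation}\label{eq:heavy}
f(\pi,p)\le2k^{-1/2}f(Y,p)
\end{equation}
for every boundary $p$ and every port $\pi$ of an ordinary vertex in $Y$. Also $\sum_Yf(Y,p)\le2w(\cC_p)$.

\subsection{The modified factor}
The following ports are \emph{rigid}: both ports of each exceptional vertex, all in-ports in the first $z$ blocks of a segment, and all out-ports in the last $z$ blocks of a segment. Each segment has $O(\beta)$ rigid ports.

Let $\eta_v:=\eta$ if $v$ is ordinary and lies outside the first three and the last three blocks of its segment, and $\eta_v:=0$ otherwise. For a port $\pi$ of $v$, let $\xi_\pi:=\xi$ if $v$ is ordinary and $\pi$ is not rigid, and $\xi_\pi:=0$ otherwise. Put $\gamma_\pi:=\eta_v+\xi_\pi$. We look for a $b$-factor with
\[
b(\pi):=(1-\gamma_\pi)k-\Delta(\pi),
\]
where $\Delta$ is defined as follows. To begin with, let $\Delta:=0$ on rigid ports and $\Delta:=\xi k$ on all others. Then $b(v^-)-b(v^+)$ is $O(\xi k)$ inside the zones and $0$ outside them. Now increase $\Delta$ by integers of size $O(s\xi k)$ on the non-rigid out-ports in the first block, and on the non-rigid in-ports in the last block, of each segment. We can do this so that $\lambda(p):=b\br{\cP_p}$ satisfies $\lambda(0)=\lambda(n)=0$ and
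\begin{equation}\label{eq:lambda}
\lambda(p)=\begin{cases}k+\big\lceil\min\{W_p/s^2,\ \Lambda/3\}\big\rceil&\text{at inner necks},\\(1+O(1/s))\Lambda&\text{at boundaries which are not necks}.\end{cases}
\end{equation}
Note that $\lambda(p)=O(\Lambda)$ for all $p$, that $0\le k-b(\pi)\le2\eta k$, and that $b=k$ at both ports of an exceptional vertex.

For each neck $p$, \emph{discard} those forward edges inside the zone of $p$ which are not down for $\cC_p$. Each port meets $O(\beta)$ discarded edges.

\begin{lem}\label{lem:G}
$D$ has a $b$-factor $G$ which contains no discarded edges.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:narrow} we need only consider a narrow cut $\cL$. Write $w:=w(\cL)$ and $N:=N(\cL)$. Since $k\le(1-\eps)r$, it follows from~\eqref{eq:Fflux} that
\[
\dn_D(\cL)-k\,m(\cL)\ge\eps w+(k/r)\vartheta(\cL).
\]
Let $E(\cL):=(b-k)\br\cL$. Then $E(\cP_p)=E(\cC_p)=\lambda(p)$, and moving one port changes $E$ by at most $2\eta k$. If $x$ denotes the number of discarded down edges, it suffices to show that
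\begin{equation}\label{eq:need}
\eps w+(k/r)\vartheta(\cL)\ge E(\cL)+x.
\end{equation}

Suppose first that $N\ge r/100$. Then $w=\Omega(k^2)$ and $N=O(w/k)$ by~\eqref{eq:N}. Every forward down edge has a port in $\cL\triangle\cP_{p(\cL)}$, so $x=O(\beta N)$. Also $E(\cL)\le O(\Lambda)+2\eta kN$ and $\vartheta(\cL)\ge-2r$. All these terms are $O(w/s^4)$, so~\eqref{eq:need} holds.

So assume that $N<r/100$. Consider a discarded down edge in the zone of a neck beyond $p(\cL)+r/10$. Its head lies in $R$, and by~\eqref{eq:half} it has at least $r/24-1-N\ge r/40$ in-neighbours in $S$ among the preceding $r/12$ vertices. So there are at most $40w/r$ such heads. The same argument applies to tails in the zones of necks before $p(\cL)-r/10$. Thus the necks at distance more than $r/10$ from $p(\cL)$ contribute $O(w/s^4)$ to $x$.

If there is no other neck, then $\cL$ is not light. So $w>\delta r^2$, and $kN=O(s^5w)$ by~\eqref{eq:N}. Hence $E(\cL)\le O(\Lambda)+2\eta kN=o(\eps w)$, and~\eqref{eq:need} holds again.

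Finally, suppose that a neck $p$ lies within $r/10$ of $p(\cL)$. Then $w\ge w_p$, whether or not $\cL$ is light, and $|\cL\triangle\cM_p|\le r$. By~\eqref{eq:close} and Lemma~\ref{lem:canon}, $|\cL\triangle\cC_p|=O(w/k)$. No discarded edge in the zone of $p$ is down for $\cC_p$. Therefore
\[
x=O(w/s^4),\qquad E(\cL)\le\lambda(p)+O(\eta w),\qquad\vartheta(\cL)\ge\vartheta(\cC_p)-O(w/k).
\]
If $p\in\{0,n\}$, then $\lambda(p)=\vartheta(\cC_p)=0$. If $p$ is inner, then
\[
\vartheta(\cC_p)\ge5n_0-5|\cC_p\triangle\cP_p|\ge(1+\eps/2)r\quad\text{and}\quad\lambda(p)\le k+1+(w+k)/s^2.
\]
In both cases~\eqref{eq:need} follows.
\end{proof}

\begin{lem}\label{lem:order}
For every boundary $p$, the number of edges of $G$ which cross $\cC_p$ is $O(W_p)$. Moreover, the rigid ports can be ordered so that each is joined by at most $k/10$ edges of $G$ to earlier rigid ports.
\end{lem}
\begin{proof}
We have $\dn_G(\cC_p)\le w(\cC_p)$ and $\up_G(\cC_p)=\dn_G(\cC_p)-k\,m(\cC_p)-\lambda(p)$. So the first assertion follows from~\eqref{eq:Fflux} and Lemma~\ref{lem:canon}. If $p$ is a neck, we deduce that $O(W_p+k\sqrt{W_p})=o(k^2)$ edges of $G$ cross $\cP_p$.

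It now suffices to show that every non-empty set $\Pi$ of rigid ports contains a port which is joined to at most $k/10$ others in $\Pi$. This is trivial if $|\Pi|\le k/10$. Otherwise let $p$ be the first neck for which $\Pi':=\Pi\cap\cP_p$ has size at least $k/40$. Then $|\Pi'|\le k/20$, and $o(k^2)$ edges join $\Pi'$ to $\Pi\setminus\Pi'$. So some port in $\Pi'$ is joined to at most $k/20+o(k)$ ports in $\Pi$.
\end{proof}

Fix such an order. We divide the edges of $G$ at a rigid port into two \emph{stars}. The first contains the edges to earlier rigid ports, and the second contains the rest. The edges of $G$ at a non-rigid port form a single star.

\section{Splitting the factor into groups}\label{sec:split}

An edge is \emph{short} if its length is at most $g\ell$, and \emph{long} otherwise. The long edges of $G$ are backward edges of $F$.

We first distribute the long edges. Form a network whose nodes are the stars and the integers in $[n]$. For each long edge $uv$ of $G$, send $1/M$ units from $\hgt(u^+)$ to the star of $uv$ at $u^+$, from there to its star at $v^-$, and from there to $\hgt(v^-)$. Here each star has a single arc to or from its height. Complete this to a circulation using arcs from $p$ to $p+1$. Lemma~\ref{lem:circ} with $q=M$ gives a partition of the set $G_0$ of long edges of $G$ into $G_1,\dots,G_M$ such that
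\begin{equation}\label{eq:long}
M|G_j\cap Z|=|G_0\cap Z|\pm M\quad\text{and}\quad M1_{G_j}\br{\cC_p}=1_{G_0}\br{\cC_p}\pm M
\end{equation}
for all $j$, all stars $Z$ and all $p$.

Next give each vertex $v$ an independent random label. It consists of uniformly random values $\varphi_1(v),\dots,\varphi_M(v)\in[g]$, and of three uniformly random disjoint sets $\Gamma(v),\Gamma(v^+),\Gamma(v^-)\subseteq[M]$ of sizes $\eta_vM$, $\xi_{v^+}M$ and $\xi_{v^-}M$. Put
\[
U_j:=\{v:j\in\Gamma(v)\},\qquad U_j^\pm:=\{v:j\in\Gamma(v^\pm)\}.
\]
For a port $\pi$ of $v$ let $\Off(\pi):=\Gamma(v)\cup\Gamma(\pi)$. This is a uniformly random set of size $\gamma_\pi M$. We say that $\pi$ is \emph{off} in $j$ if $j\in\Off(\pi)$, and \emph{on} otherwise. Let $\alpha_j(\pi):=0$ if $\pi$ is off in $j$, and $\alpha_j(\pi):=1/(1-\gamma_\pi)$ otherwise. So $\alpha_j(\pi)$ has mean $1$ and is at most $1+3\eta$. It equals $1$ if the vertex of $\pi$ is not ordinary.

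A short edge $uv$ of $T$ is \emph{public} if $\Off(u^+)\cap\Off(v^-)=\emptyset$, and \emph{private to $j$} if this intersection is $\{j\}$. Independently of everything else, mark each short edge with $+$ or with $-$, with probability $\eps$ each, and otherwise leave it unmarked.

A short edge $e=uv$ of $G$ \emph{fits} $j$ if it is public and unmarked, both its ports are on in $j$, and
\[
\varphi_j(v)=\varphi_j(u)\ \text{ if $e$ is backward},\qquad\varphi_j(v)\equiv\varphi_j(u)+1\ (\mathrm{mod}\ g)\ \text{ if $e$ is forward}.
\]
The probability $p_e$ that $e$ fits some $j$ is at least $1-2\eps-4\eta^2M-(1-1/g)^{M/2}\ge1-3\eps$. If $e$ fits some $j$, choose such a $j$ uniformly at random and \emph{assign} $e$ to $j$ with probability $(1-3\eps)/p_e$. We regard the mark of $e$ and the randomness used for these two choices as the label of $e$. A forward edge $uv$ assigned to $j$ \emph{wraps} if $\varphi_j(u)=g$ and $\varphi_j(v)=1$.

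Define weightings $y_j^0$ by
\[
y_j^0(uv):=\begin{cases}M/(1-3\eps)&\text{if $uv$ is short and assigned to $j$},\\M\alpha_j(u^+)\alpha_j(v^-)&\text{if }uv\in G_j,\\0&\text{otherwise}.\end{cases}
\]
Let $e$ be a short edge of $G$ and let $\pi$ be one of its ports. Conditioning on the label of the vertex of $\pi$ does not change $p_e$, and under this conditioning all $j\notin\Off(\pi)$ play the same role for $e$. Hence
\begin{equation}\label{eq:mean}
\mathbb E\big(y_j^0(e)\mid\text{label of the vertex of }\pi\big)=\alpha_j(\pi).
\end{equation}

Finally, suppose that $Y$ is the $t$th block of its segment. Let $J^-(Y)$ be the union of blocks $1,\dots,t-1$ of this segment if $t\le5z$, and of blocks $t-5z,\dots,t-z$ otherwise. Define $J^+(Y)$ in the same way, counting from the other end of the segment. Put $\tau:=k^{-1/10}$.

\begin{lem}\label{lem:labels}
The labels can be chosen so that the following hold for all $j\in[M]$.
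\begin{itemize}
\item[(R1)] Each block has at most $2\eta\beta$ vertices in $U_j$, at most $2\xi\beta$ in each of $U_j^+$ and $U_j^-$, and at most $3\beta/g$ with $\varphi_j\in\{1,g\}$. Each vertex $v$ has $\varphi_i(v)\in\{1,g\}$ for at most $3M/g$ values of $i$.
\item[(R2)] Each $a\le n-20\beta$ sends at least $\eps\eta\beta$ edges to $U_j\cap(a,a+20\beta]$ which are private to $j$ (if $a^+$ is off in $j$), or public and marked $+$ (if $a^+$ is on). Symmetrically, each $b>20\beta$ receives such edges from $U_j\cap[b-20\beta,b)$, with $b^-$ and the mark $-$ in place of $a^+$ and $+$.
\item[(R3)] If $L/2\le v-u\le120L$, then $T$ has $\Omega(\eta^2\beta^2)$ paths $uabv$ with $a,b\in U_j\cap(u,v)$.
\item[(R4)] Each port meets at most $k/M$ edges of length at most $k$ which have both ports off in $j$ but are not private to $j$.
\item[(R5)] Each vertex $v$ with $\eta_v>0$ in a block $Y$ has at least $\xi\beta/4$ in-neighbours in $U_j^+\cap J^-(Y)$ with $\varphi_j\le g/2$, and at least $\xi\beta/4$ out-neighbours in $U_j^-\cap J^+(Y)$ with $\varphi_j>g/2$.
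\item[(R6)] Each star $Z$ at a port $\pi$ satisfies $y_j^0(Z)=\alpha_j(\pi)|Z|\pm\tau k$.
\item[(R7)] For every boundary $p$, the quantity $(y_j^0-1_G)\br{\cC_p}$ has absolute value $O(k^{9/5})$ and is at least $-O(\eta W_p)$.
\item[(R8)] For every neck $p$, the wrapping edges inside the zone of $p$ have total $y_j^0$-weight $O(W_p/g+s\beta)$.
\end{itemize}
\end{lem}
\begin{proof}
We will describe bad events whose absence implies these properties. Each has probability $e^{-\Omega(s)}$ and is determined by $k^{O(1)}$ labels, and each label is involved in $k^{O(1)}$ of them. As $k=s^{O(1)}$, the local lemma then applies.

For (R1), (R2), (R4) and (R5), the bad events are the failures of the individual assertions. After conditioning on the label of the given vertex where necessary, these concern sums of independent indicators. So by Chernoff's bound we need only check the expectations. This is immediate for (R1).

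For (R2), the vertex $a$ has at least $10\beta$ out-neighbours in the interval by~\eqref{eq:half}, and at most $7\beta$ vertices $v$ there have $\eta_v=0$. So the expectation is at least $(3-o(1))\eps\eta\beta$. For (R4) it is $O(k\cdot\eta\cdot\eta^2M)=o(k/M)$.

For (R5), apply~\eqref{eq:half} to the interval from the start of $J^-(Y)$ to $v$. It shows that $v$ has at least $0.99\beta$ in-neighbours in $J^-(Y)$. All but $o(\beta)$ of them are ordinary and have a non-rigid out-port, so the expectation is at least $\xi\beta/3$. Out-neighbours are treated in the same way.

For (R3), at most $7\beta$ vertices $x\in(u,v)$ have $\eta_x=0$, and they lie on at most $14\beta(v-u)\le c_0(v-u)^2/2$ paths $uabv$. By Lemma~\ref{lem:paths} the expected number of suitable paths is $\Omega(\eta^2\beta^2)$. Each of the $O(\beta)$ relevant labels affects this number by $O(\beta)$, so the deviation is $O(s\beta^{3/2})=o(\eta^2\beta^2)$ outside a bad event.

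For (R6), condition on the label of the vertex of $\pi$. The weights of the edges in $Z$ are then independent and at most $2M$. By~\eqref{eq:long} and~\eqref{eq:mean} their sum has mean $\alpha_j(\pi)|Z|\pm2M$, and outside a bad event it deviates by $O(Ms\sqrt k)$.

To prove (R7), we use~\eqref{eq:flux} and divide the edges of $G$ which cross $\cC_p$ into three classes. There are $O(W_p)$ of them by Lemma~\ref{lem:order}. As $W_p\ge k$, both $MsW_p^{3/4}$ and $Msk^{-1/4}W_p$ are at most $k^{-1/5}W_p$. We call an error of size $O(k^{-1/5}W_p)$ \emph{negligible}.

\smallskip\noindent
\emph{Long edges.} By~\eqref{eq:long} it suffices to bound the signed sum of
\[
M\big(\alpha_j(u^+)\alpha_j(v^-)-1\big)=M\big(\alpha_j(u^+)-1\big)+M\alpha_j(u^+)\big(\alpha_j(v^-)-1\big)
\]
over the crossing edges $uv\in G_j$. Group the first terms by the block of $u$ and the second terms by the block of $v$. Consider one such partial sum, belonging to a block $Y$, and condition on all labels outside $Y$. The sum is then a combination of the independent variables $\alpha_j(\pi)-1$, where $\pi$ runs over the ports of one type at the ordinary vertices of $Y$. If $n_\pi$ crossing edges of $G_j$ meet $\pi$, then the coefficient belonging to $\pi$ is at most $2Mn_\pi$ in absolute value.

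Our bad event is that the partial sum exceeds $2Ms(\sum n_\pi^2)^{1/2}$ in absolute value. It depends on $p$ only through the signed set of crossing long edges meeting $Y$. The status of an edge changes $O(1)$ times as $p$ varies, so there are only $k^{O(1)}$ distinct such events for each $Y$. Long edges lie in $F$, so $n_\pi\le f(\pi,p)$. By~\eqref{eq:heavy}, the partial sum is thus $O(Msk^{-1/4}f(Y,p))$. The total over all blocks is negligible.

\smallskip\noindent
\emph{Short edges with a port in $\cC_p\triangle\cP_p$.} Attach each such edge to one of its ports in $\cC_p\triangle\cP_p$, preferring the out-port. Let $Z_\pi$ be the set of edges attached to $\pi$. They are all down or all up, and $\alpha_j(\pi)=1$ because $\pi$ belongs to an exceptional vertex. As in (R6), we have $y_j^0(Z_\pi)=|Z_\pi|\pm O(Ms\sqrt{|Z_\pi|})$ outside a bad event. For fixed $\pi$, the set $Z_\pi$ takes $O(k)$ values as $p$ varies. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:canon}, the total error is $O(MsW_p^{3/4})$, which is negligible.

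\smallskip\noindent
\emph{The remaining short edges.} These also cross $\cP_p$, so they lie within distance $g\ell$ of $p$. Let $Z$ consist either of all the down edges or of all the up edges among them. Each vertex meets $Z$ in only one of its ports. By Lemma~\ref{lem:mart} and~\eqref{eq:mean}, outside a bad event $y_j^0(Z)-|Z|$ equals
\[
\Sigma:=\sum_\pi n_\pi\big(\alpha_j(\pi)-1\big)
\]
up to a negligible error. Here $n_\pi$ is the number of edges of $Z$ at $\pi$ whose chosen end is the vertex of $\pi$, and only ports of ordinary vertices need be included. Outside a further bad event, $|\Sigma|\le s(\sum n_\pi^2)^{1/2}$.

For the down edges, $n_\pi\le f(\pi,p)=O(k^{-1/2}W_p)$ by~\eqref{eq:heavy}, so $\Sigma$ is negligible. For the up edges, $n_\pi\le k$ gives $|\Sigma|=O(sk^{3/2})$, and trivially $\Sigma\le3\eta|Z|=O(\eta W_p)$. Since $W_p\le k^2$ and $k^{-1/5}\le\eta$, this proves (R7).

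\smallskip
For (R8), let $Z$ be the set of forward edges of $G$ inside the zone of $p$. They were not discarded, so they are down for $\cC_p$ and $|Z|=O(W_p)$. Given the label of an end $v$ of $e\in Z$, the probability that $e$ is assigned to $j$ and wraps is at most $2/M$, and it is $0$ unless $\varphi_j(v)\in\{1,g\}$. By Lemma~\ref{lem:mart}, the weight in question is at most a negligible error plus $4\sum n_v$, where the sum is over the vertices $v$ with $\varphi_j(v)\in\{1,g\}$, and $n_v=O(\beta)$ counts the edges of $Z$ with chosen end $v$. This sum has mean $2|Z|/g$. By Chernoff's bound it is $O(|Z|/g+s\beta)$ outside a bad event. As $k^{-1/5}\le1/g$, (R8) follows.
\end{proof}

Fix such a labelling. We now remove the errors at the rigid ports.

\begin{lem}\label{lem:weights}
For each $j$ there is a weighting $y_j$ with the same support as $y_j^0$ such that the following hold.
\begin{itemize}
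\item[(Y1)] $y_j(e)\le M/(1-4\eps)$ for every edge $e$.
\item[(Y2)] If $\pi$ is off in $j$, then $y_j(\pi)=0$. If $\pi$ is on, then $k-2\Delta(\pi)\le y_j(\pi)\le k$. In particular, $y_j(\pi)=k$ if $\pi$ is on and rigid.
\item[(Y3)] $y_j\br{\cP_p}=(1+o(1))\Lambda$ at every boundary $p$ which is not a neck.
\item[(Y4)] At every inner neck $p$ we have $k+\omega_p\le y_j\br{\cP_p}\le\Lambda$, where $\omega_p$ is the $y_j$-weight of the wrapping edges inside the zone of $p$.
\end{itemize}
\end{lem}
\begin{proof}
Go through the rigid ports which are on in $j$, in the order given by Lemma~\ref{lem:order}. At each such port $\pi$, multiply the weights in the second star by a common factor so that the total weight at $\pi$ becomes $k$. Every edge is rescaled at most once, and the weight at $\pi$ does not change afterwards.

We claim that all factors are $1\pm4\tau$. We have $\alpha_j(\pi)b(\pi)=k$. So by (R6), $y_j^0(\pi)=k\pm2\tau k$, the first star has $y_j^0$-weight at most $k/8$, and the second has $y_j^0$-weight at least $4k/5$. By induction, the earlier steps changed the first star by at most $\tau k/2$, and they did not affect the second. The claim follows.

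This gives (Y1). A non-rigid port which is on ends up with weight $k-\alpha_j(\pi)\Delta(\pi)\pm9\tau k$. As $\Delta(\pi)\ge\xi k$ and $\tau=o(\xi)$, we obtain (Y2).

At the ports of exceptional vertices, $y_j$ and $1_G$ now both equal $k$. Hence
\[
y_j\br{\cP_p}-\lambda(p)=(y_j-1_G)\br{\cP_p}=(y_j-1_G)\br{\cC_p}.
\]
The rescaling changed the right-hand side by $O(\tau MW_p)=O(k^{-1/15}W_p)$. So by (R7) it has absolute value $o(\Lambda)$ and is at least $-O(\eta W_p)$. At a neck, (R8) shows that $\omega_p$ is both $o(\Lambda)$ and $O(W_p/s^3)$. Now (Y3) and (Y4) follow from~\eqref{eq:lambda}.
\end{proof}

\section{Finding the Hamilton cycles}\label{sec:cycles}

Let $q:=\lfloor(1-4\eps)k/M\rfloor$. We will find $q$ Hamilton cycles for each $j\in[M]$, all of them edge-disjoint. Since $Mq\ge(1-11\eps)\mu$, this will prove Theorem~\ref{thm:general}. In Sections~\ref{sub:pairs} and~\ref{sub:systems} the index $j$ is fixed.

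\subsection{Absorbing pairs and acyclicity}\label{sub:pairs}
For each block $Y$ which meets $U_j$ we choose $5sk/M$ \emph{absorbing pairs} $(a,b)$ with
\[
a\in U_j^+\cap J^-(Y),\quad\varphi_j(a)\le g/2,\qquad b\in U_j^-\cap J^+(Y),\quad\varphi_j(b)>g/2.
\]
All these pairs are to be disjoint, and we require that
\begin{equation}\label{eq:abs}
\text{each $v\in U_j\cap Y$ has $av,vb\in E(T)$ for at least $5k/M$ pairs $(a,b)$ of $Y$.}
\end{equation}
To achieve this, treat the blocks one at a time, and choose the pairs successively and uniformly at random among the unused vertices. Only $O(sk/M)=o(\xi\beta)$ relevant vertices have been used at any time. So by (R1) and (R5), each new pair serves a given $v$ with probability $\Omega(1)$. Chernoff's bound and a union bound over $Y$ give~\eqref{eq:abs}. A segment has many more than $10z$ blocks, so every absorbing pair satisfies $L\le b-a\le120L$.

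Obtain a weighting $x$ from $y_j$ by deleting all wrapping edges and adding each absorbing pair $(a,b)$ as a formal forward edge from $a$ to $b$ of weight $k$.

\medskip\noindent
\textbf{Claim 1.} \emph{The support of $x$ contains no cycle.}

\smallskip\noindent
The value of $\varphi_j$ is preserved along short backward edges, and it strictly increases along forward edges, including the formal ones. So a cycle would have to contain $t\ge1$ long edges. These go backwards by more than $tg\ell$ in total, while each forward edge has length at most $\ell$. Hence some stretch of the cycle without long edges contains at least $g$ forward edges. This is impossible, as $\varphi_j$ takes values in $[g]$.

\medskip
For a port $\pi$ of a vertex outside $U_j$, let $t(\pi):=k-x(\pi)\ge0$. At the ports of $U_j$, where $x$ vanishes, let $t(\pi):=0$. Then
\[
x\br{\cP_p}=\sum_{v\le p}\big(t(v^+)-t(v^-)\big).
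\]
We record four properties of $t$.
\begin{itemize}
\item[(T1)] The sum of $t$ over the ports of a block is $O(\Lambda)$. It is $O(\Lambda/s)$ unless the block is the first or last of its segment.
\item[(T2)] $x\br{\cP_p}=(1+o(1))\Lambda$ at every boundary which is not a neck, and $x\br{\cP_p}=O(\Lambda)$ at every neck.
\item[(T3)] $t$ vanishes on the in-ports in the zone of $0$ and on the out-ports in the zone of $n$.
\item[(T4)] Let $p$ be an inner neck. Let $t_p$ be the sum of $t$ over the out-ports in the $z$ blocks before $p$ and the in-ports in the $z$ blocks after $p$. Then $x\br{\cP_p}-t_p\ge k$.
\end{itemize}
Indeed, (T1) follows from (R1) and (Y2). By (R1), the wrapping edges which cross $\cP_p$ have total weight $O(k^2/g)=o(\Lambda)$. The absorbing pairs which cross $\cP_p$ have weight $O(sk^2/M)=o(\Lambda)$. So (T2) follows from (Y3) and (Y4).

The ports in (T3) and (T4) are rigid. Those outside $U_j$ are on in $j$, so their $t$-value comes entirely from deleted wrapping edges. All forward edges inside the zones of $0$ and $n$ were discarded, which gives (T3). For (T4), note that no absorbing pair crosses $\cP_p$. Suppose that a wrapping edge contributes to $t_p$ but does not lie inside the zone. Then it contributes only once and it crosses $\cP_p$, so its deletion adds the same amount to $x\br{\cP_p}$. A wrapping edge inside the zone lowers $x\br{\cP_p}-t_p$ by its weight. So (T4) follows from (Y4).

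\subsection{The path systems}\label{sub:systems}
The multiples of $3L$ in $[3L,n-2L]$ are called \emph{hubs}. Attach each out-port $a^+$ with $t(a^+)>0$ to the first hub $p>a+L$. Attach each in-port $b^-$ with $t(b^-)>0$ to the last hub $p<b-L$. These hubs exist by (T3), since $z\beta=10L$. If $a^+$ and $b^-$ are attached to $p$, then
\begin{equation}\label{eq:attach}
p-4L\le a<p-L\qquad\text{and}\qquad p+L<b\le p+5L.
\end{equation}
For consecutive hubs $p$ and $p+3L$, put
\[
\Phi(p):=\sum_{a<p-L}t(a^+)-\sum_{b\le p+4L}t(b^-).
\]
This is the excess of out-ports over in-ports, weighted by $t$, among the ports attached to the hubs up to $p$.

\medskip\noindent
\textbf{Claim 2.} \emph{We have $k\le\Phi(p)=O(\Lambda)$.}

\smallskip\noindent
The upper bound follows from (T1) and (T2). Let $J:=[p-L,p+4L]$, so that $J\subseteq[2L,n-L]$. If no neck lies within distance $2\beta$ of $J$, take any boundary $p'\in J$. Then (T1) and (T2) give $\Phi(p)\ge x\br{\cP_{p'}}-O(\Lambda/s)>k$. Otherwise let $p'$ be such a neck. It is inner, and $J$ lies in its zone. So $\Phi(p)\ge x\br{\cP_{p'}}-t_{p'}\ge k$ by (T4).

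\medskip
Now build a network whose nodes are the ports outside $U_j$ and three nodes $p_{\rm in},p,p_{\rm out}$ for each hub $p$. Define a circulation as follows.
\begin{itemize}
\item For each $v\notin U_j$, send one unit from $v^-$ to $v^+$.
\item For each real or formal edge $uv$ in the support of $x$, send $x(uv)/k$ from $u^+$ to $v^-$.
\item For the ports $a^+$ and $b^-$ attached to $p$, send $t(a^+)/k$ from $a^+$ to $p_{\rm in}$ and $t(b^-)/k$ from $p_{\rm out}$ to $b^-$.
\item Send the resulting totals from $p_{\rm in}$ to $p$ and from $p$ to $p_{\rm out}$.
\item For consecutive hubs, send $\Phi(p)/k$ from $p$ to $p+3L$.
\end{itemize}
Apply Lemma~\ref{lem:circ} to obtain $q$ integer circulations. By Claim~1, the edges used by each of them form a system of disjoint paths which covers $V(T)\setminus U_j$ and contains all the formal edges. By (Y1), no real edge lies in two of these systems.

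In each system, the last vertex of every path sends its unit to a hub, and we call it a \emph{source} of that hub. The first vertex of every path receives its unit from a hub, and we call it a \emph{target} of that hub. By (T1), a hub has $O(\Lambda/k)=O(s\xi\beta)$ sources and targets. By Claim~2, the flow between consecutive hubs is at least $1$ and is $O(s\xi\beta)$.

A vertex $v$ is a source in at most $qt(v^+)/k+1$ of the $q$ systems. Here $t(v^+)\le2\Delta(v^+)=O(s\xi k)$ unless $j\in\Gamma(v^+)$ or $\varphi_j(v)=g$. The same holds for targets, with $v^-$ and $\varphi_j(v)=1$. Summing over all $j$ and using (R1), we find that
\begin{equation}\label{eq:load}
\text{each vertex is a source or a target in $O(s\xi k)$ of the $Mq$ systems.}
\end{equation}

\subsection{Joining the paths}
The real edges of the $Mq$ systems are pairwise distinct, and each of them is either long, or public and unmarked. We now turn the systems into Hamilton cycles one after another. For a system belonging to $j$ we add only edges private to $j$ and public marked edges. So we only need to avoid the edges added to earlier systems.

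Consider a system belonging to $j$. For each unit of flow from a hub $p$ to $p+3L$, choose a new \emph{relay} vertex in $U_j\cap(p+L,p+2L)$. There are enough of these by (R2). Regard the relay as a path of length zero, as a target of $p$, and as a source of $p+3L$. Then~\eqref{eq:attach} holds for the relays too, and every hub has as many sources as targets.

At each hub, match the sources to the targets. Together with the paths, the matched pairs form a union of disjoint cycles. Choose the matchings so that the number of cycles is as small as possible. Then all pairs at one hub lie on the same cycle, for otherwise exchanging two targets would merge two cycles. Every cycle contains a matched pair, and any two consecutive hubs share a relay. So there is only one cycle.

We next replace every matched pair and every absorbing pair $(a,b)$ on this cycle by a path $aua'b'vb$ of $T$ whose interior lies in $U_j$. All these pairs satisfy $L\le b-a\le120L$. Any interval of length $O(L)$ meets $O(s\xi\beta)$ of the intervals $[a,b]$. So at any stage it contains $O(s\xi\beta)$ used vertices of $U_j$, including the relays.

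Call an edge of length at most $k$ with both ports off in $j$ \emph{blocked} if it is not private to $j$ or lies on an earlier Hamilton cycle. Edges private to $j$ are used by at most $q\le k/M$ cycles. So by (R4), each port meets at most $2k/M$ blocked edges.

We first choose $u\in U_j\cap(a,a+20\beta]$, using the $\eps\eta\beta$ edges provided by (R2). If $a^+$ is off in $j$, then at most $k/M$ of them lie on earlier cycles. If $a^+$ is on, then they are public and marked $+$. We only ever use such an edge when its tail is a source which is not a relay, so by~\eqref{eq:load} only $O(s\xi k)$ of them lie on earlier cycles. As $s\xi k=o(\eps\eta\beta)$, we can choose $u$ so that both $u$ and $au$ are unused. Choose $v\in U_j\cap[b-20\beta,b)$ in the same way.

By (R3) there are $\Omega(\eta^2\beta^2)$ paths $ua'b'v$ with $a',b'\in U_j\cap(u,v)$. By (R1), the number of them which contain a blocked edge, or in which $a'$ or $b'$ is already used, is
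\[
O(k/M+s\xi\beta)\cdot O(\eta\beta)=o(\eta^2\beta^2).
\]
So a suitable path exists. When all pairs have been replaced, we have a cycle in $T$ which misses only vertices of $U_j$.

Finally, we insert the missing vertices one at a time. A vertex $v$ in a block $Y$ will be inserted into a path which replaced an absorbing pair of $Y$. These paths therefore stay within distance $O(L)$ of $Y$, and all their edges keep both ports off in $j$. By~\eqref{eq:abs}, at least $5k/M$ of them start at an in-neighbour of $v$ and end at an out-neighbour of $v$. Each such path has an edge $a'b'$ with $a'v,vb'\in E(T)$, and these two edges have both ports off in $j$. The paths are disjoint, and at most $4k/M$ edges at $v$ are blocked. So on one of the paths we can replace $a'b'$ by $a'vb'$ without using a blocked edge.

This yields a Hamilton cycle which is edge-disjoint from the earlier ones and from the remaining systems. The proof of Theorem~\ref{thm:general} is complete.\qed

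\section{Concluding remarks}\label{sec:remarks}

\subsection{Removing the error term}
Our argument sets aside edges for joining paths and does not use all of them, so it cannot show that $\ham(T)=\reg(T)$. We believe that linear connectivity suffices for the exact statement too.

\begin{conj}
There is a constant $C$ such that every strongly $Ck$-connected tournament $T$ with $\reg(T)\ge k$ contains $k$ edge-disjoint Hamilton cycles.
\end{conj}

By Proposition~\ref{prop:example}, such a constant would have to be larger than $1$.

\subsection{Comparable parameters}
Let $c^*$ be the largest constant for which $\ham(T)\ge(c^*-o(1))\min\{\reg(T),\kappa(T)\}$ holds as the minimum tends to infinity. Corollary~\ref{cor:all} and Proposition~\ref{prop:example} give $1/2\le c^*\le9/10$, and we do not know its value. The example rests on a parity obstruction involving several cuts at once, so an answer will have to take more into account than one cut at a time.

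\end{document}
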